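# LIOUVILLE, PICARD AND RATIO LIMIT THEOREMS FOR QUASILINEAR ELLIPTIC EQUATIONS WITH HARDY-TYPE POTENTIALS

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction and Main Results
2. Comparison principle and a-priori estimates
3. Ratio limits and uniqueness
4. Nonuniqueness

ABSTRACT. We consider positive solutions of
$$-\Delta_pu+V(x)u^{p-1}=0,\qquad p>1,\quad N\ge2,$$
assuming only that $|V(x)|\le C|x|^{-p}$ near the origin or near infinity. Fraas and Pinchover conjectured that the linear uniqueness theory extends to this equation. We determine exactly when it does:

i) the positive Liouville theorem in $\mathbb R^N$ holds for all such $V$ if and only if $p=2$ or $N\le p\le4$;

ii) Picard's principle in the punctured ball holds for all such $V$ if and only if $p\le\min\{N,4\}$;

iii) the ratio limit theorem holds for all such $V$ if and only if $p=2$ or $p=N\le4$.

The main step is a ratio limit theorem for solutions with power growth or decay. It is valid in every dimension for $1<p\le4$ and false for every $p>4$.

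## 1. Introduction and Main Results

1.1. **Introduction.** This paper concerns the uniqueness of positive weak solutions of
$$\mathcal K_V[u]:=-\Delta_pu+Vu^{p-1}=0 \tag{1.1}$$
in subdomains of $\mathbb R^N$, where $N\ge2$, $p>1$ and $V\in L^\infty_{\rm loc}$. Uniqueness is always meant up to a multiplicative constant. For $\zeta\in\{0,\infty\}$, the potential $V$ is called *Fuchsian at $\zeta$* if $|x|^p|V(x)|$ is bounded in a punctured neighborhood of $\zeta$.

Nguyen and Vo [16] introduced the generalized principal eigenvalue $\lambda(\mathcal K_V,\mathbb R^N)$, in the spirit of the linear theory [4]. They proved that it has a positive eigenfunction and that its sign decides the solvability of a logistic equation. The Hardy rate $|x|^{-p}$ is the limiting case of their hypotheses. The simplicity of this eigenvalue was studied in [17] under additional assumptions.

If $V$ is Fuchsian at infinity, the variational formula of [16] gives $\lambda(\mathcal K_V,\mathbb R^N)\le0$. When equality holds there is no spectral gap, and simplicity is precisely the positive Liouville theorem for (1.1). This is the first of three classical properties.

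**Definition 1.1.** The pair $(N,p)$ has

- property (L) if, for every $V\in L^\infty_{\rm loc}(\mathbb R^N)$ that is Fuchsian at $\infty$, (1.1) has at most one positive solution in $\mathbb R^N$;
- property (P) if, whenever $|x|^pV\in L^\infty(B_1)$, (1.1) has at most one positive solution in $B_1\setminus\{0\}$ that belongs to $C^1(\overline{B_1}\setminus\{0\})$ and vanishes on $\partial B_1$;
- property (R$_\zeta$) if, for every $V$ that is Fuchsian at $\zeta$, the quotient of any two positive solutions near $\zeta$ has a limit in $[0,\infty]$ at $\zeta$.

Pinchover [18] proved all three for $p=2$. Fraas and Pinchover [8, Conjecture 1.1] conjectured that they hold for every $p$. They confirmed this for radial potentials, and for *weak Fuchsian* potentials, whose iterated dilations converge to zero. Extensions to anisotropic operators and rougher potentials are given in [10, 11, 12]. Uniqueness is also known for critical operators [19].

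As explained in [8], the general case would follow from a strong comparison principle. That principle has been established only under restrictions on the critical set or on the source term; see [5, 13]. To our knowledge, no published result with $p\ne2$ covers all Fuchsian potentials.

Our main result settles the three questions.

**Theorem 1.2.** Let $N\ge2$ and $p>1$.

(1) Property (L) holds if and only if $p=2$ or $N\le p\le4$.

(2) Property (P) holds if and only if $p\le\min\{N,4\}$.

(3) For either value of $\zeta$, property (R$_\zeta$) holds if and only if $p=2$ or $p=N\le4$.

The affirmative statements come from the following theorem, which has no restriction on the dimension.

**Theorem 1.3.** Assume $1<p\le4$ and $V$ is Fuchsian at $\zeta$. Let $u,v$ be positive solutions of (1.1) near $\zeta$. If $v/u$ has no limit in $[0,\infty]$ at $\zeta$, then $p\neq N$ and
$$\lim_{x\to\zeta}\frac{\log u(x)}{\log|x|}=0 .$$

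Thus a single solution with power growth or decay forces all ratios to converge. This applies to the repulsive Hardy potentials considered in [16].

**Corollary 1.4.** Assume $1<p\le4$ and $V\in L^\infty_{\rm loc}(\mathbb R^N)$ is Fuchsian at $\infty$. Assume also that $\liminf_{|x|\to\infty}|x|^pV>0$ or $\limsup_{|x|\to\infty}|x|^pV<0$. Then the quotient of any two positive solutions near $\infty$ has a limit, and (1.1) has at most one positive solution in $\mathbb R^N$.

The next result shows that the restrictions on $p$ are necessary.

**Theorem 1.5.** (1) If $2\ne p<N$ or $p>4$, then (L) fails for a continuous potential.

(2) If $p>\min\{N,4\}$, then (P) fails for a potential continuous in $B_1\setminus\{0\}$.

In both cases the ratio of the two solutions has no limit at $\zeta$. If $p>4$, the solutions can be chosen comparable to a nonzero power of $|x|$ near $\zeta$, so Theorem 1.3 fails.

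**Remark 1.** The proof of Theorem 1.2 also produces ordered solutions that touch without coinciding, unless $p=2$ or $p=N\le4$. For $N<p\le4$, the Liouville theorem therefore holds although the strong comparison principle is false.

**Remark 2.** The conjecture in [8] also covers boundary singularities, and solutions of minimal growth in general domains. We do not treat these.

1.2. **Organization of the paper and strategy of the proofs.** Section 2 contains a Caccioppoli inequality for $z=\log(v/u)$. Its weight degenerates where $w=\log u$ and $z$ both have vanishing gradient.

In Section 3, we prove Theorem 1.3 by an iteration on the level sets of $z$, in the manner of De Giorgi. The key observation is that for $p\le4$ the degenerate energy controls $\|dw\wedge dz\|_{L^2}$. The Helmholtz decomposition converts this control into cut-off functions that are almost constant on the level sets. Cut-offs adapted to the solution were used for nonuniformly elliptic equations by Bella and Schäffner [3], with a different construction.

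In Section 4, we build thin conducting channels separated by insulating walls, and apply Widman's hole-filling argument [26]. For $p>4$ the walls are snowflake curves on which $w$ is critical but not constant, as in Whitney's example [25].

## 2. Comparison principle and a-priori estimates

We work on the cylinder $\mathcal M=\mathbb R\times S^{N-1}$, with coordinates $(t,\theta)$ and $\theta=x/|x|$. Put
$$t=\log|x|,\ \ \nu=N-p\quad\text{if }\zeta=\infty;\qquad t=-\log|x|,\ \ \nu=p-N\quad\text{if }\zeta=0 .$$
Then $\zeta$ corresponds to $t=+\infty$, and (1.1) becomes
$$\operatorname{div}\big(e^{\nu t}|\nabla u|^{p-2}\nabla u\big)=e^{\nu t}Uu^{p-1},\qquad U=|x|^pV. \tag{2.1}$$
We write $S_a=\{t=a\}$ and call $\{a<t<b\}$ a *shell*. The notation $f\asymp g$ means $cg\le f\le Cg$.

Let $U$ be bounded. We use two standard facts.

(E1) By Harnack's inequality [21] and $C^{1,\alpha}$ regularity [22], $\nabla\log u$ is bounded and Hölder continuous for every positive solution $u$, uniformly at distance at least $1$ from the boundary. By [14], the gradient bound extends to a boundary sphere on which $\nabla\log u$ has tangential part bounded in $C^\alpha$, provided $\log u$ has bounded oscillation near that sphere.

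(E2) In a ball or shell, the Dirichlet problem with $C^{1,\alpha}$ data lying between two ordered solutions has a solution between them. This is the method of sub and supersolutions.

For positive solutions $u,v$ of (2.1), set
$$w=\log u,\qquad z=\log\frac vu,\qquad \mu=e^{pw+\nu t},\qquad q=\max\{p,2\},$$
$$G(\sigma,\xi)=(\sigma+\xi)^{p-2}\xi^2,\qquad \mathsf e=G(|\nabla w|,|\nabla z|),$$
with $G(0,0)=0$. The function $G(\sigma,\cdot)$ is increasing and convex, and $G(\sigma,2\xi)\le2^qG(\sigma,\xi)$. Wherever the gradients are bounded,
$$c|\nabla z|^q\le\mathsf e\le C. \tag{2.2}$$

**Lemma 2.1.** Let $D$ be a bounded open set and let $u,v\in C^1(\overline D)$ be solutions, positive on $\overline D$. Let $k\in\mathbb R$, and let $\eta$ be Lipschitz with $0\le\eta\le1$ and $\eta(z-k)_+=0$ on $\partial D$. Then
$$\int_{\{z>k,\ \eta=1\}}\mu\,\mathsf e\le C\int_D\mu\,G\big(|\nabla w|,(z-k)_+|\nabla\eta|\big). \tag{2.3}$$
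If $p\ge2$, also
$$\int_{\{z>k,\ \eta=1\}}\mu\,\mathsf e\le C\int_D\mu\,(|\nabla w|+|\nabla z|)^{p-2}(z-k)_+^2|\nabla\eta|^2. \tag{2.4}$$
Here $C$ depends only on $p$ and $\sup|z-k|$. The same holds for $(k-z)_+$ and $\{z<k\}$. In particular, $z$ attains its maximum and minimum over $\overline D$ on $\partial D$.

*Proof.* We use the test functions of Díaz and Saá [6], as in [16, Section 3]. Put $\tilde u=e^ku$, $a=\nabla\log v$, $b=\nabla\log u$, and let $\phi$ be a power of $\eta$. Test the equations of $v$ and $\tilde u$ with $\phi(v^p-\tilde u^p)_+v^{1-p}$ and $\phi(v^p-\tilde u^p)_+\tilde u^{1-p}$ respectively, and subtract. The potential cancels, leaving
$$\int_{\{z>k\}}e^{\nu t}\phi\,\big[v^pH(a,b)+\tilde u^pH(b,a)\big]=-\int e^{\nu t}(v^p-\tilde u^p)_+\big(|a|^{p-2}a-|b|^{p-2}b\big)\cdot\nabla\phi,$$
where
$$H(a,b)=|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)\asymp(|a|+|b|)^{p-2}|a-b|^2.$$
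Consequently
$$\int_{\{z>k\}}\mu\,\phi\,\mathsf e\le C\int\mu\,(z-k)_+(|\nabla w|+|\nabla z|)^{p-2}|\nabla z||\nabla\phi|. \tag{2.5}$$
Taking $\phi=\eta^2$ and using the Cauchy–Schwarz inequality gives (2.4). For (2.3), take $\phi=\eta^q$ and use
$$\eta^{q-1}(\sigma+\xi)^{p-2}\xi\,\xi'\le\varepsilon\eta^qG(\sigma,\xi)+\varepsilon^{1-q}G(\sigma,\xi'),\qquad 0<\varepsilon<1.$$
This inequality follows by distinguishing the cases $\xi'\le\varepsilon\eta\xi$ and $\xi'>\varepsilon\eta\xi$.

Exchanging $u$ and $v$ in the derivation of (2.5) treats $(k-z)_+$. Finally, if $z\le k$ on $\partial D$, the choice $\eta\equiv1$ gives $\nabla(z-k)_+=0$, so $z\le k$ in $D$. □

**Remark 3.** For solutions as in (L) or (P), Lemma 2.1 also applies in $D=\{t<b\}$, with the boundary condition required only on $S_b$. In case (L), $D$ is a ball and the same computation is made in the variable $x$. In case (P), $u$ and $v$ are comparable to the distance to $\partial B_1$ by Hopf's lemma [24]. Hence $z$ is bounded in $D$, and the test functions are Lipschitz and vanish on $\partial B_1$.

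**Lemma 2.2.** Let $U$ be bounded, and let $u,v$ be positive solutions for large $t$ such that $v/u$ has no limit as $t\to\infty$.

(i) The limits $M=\lim\max_{S_t}z$ and $m=\lim\min_{S_t}z$ exist and are finite, and $m<M$.

(ii) There is $\rho>0$ such that every sufficiently distant shell is crossed by a path on whose $\rho$-neighborhood $z\le(M+m)/2$.

(iii) $\log\mu$ is not $o(t)$. For solutions as in (L) or (P), $\limsup t^{-1}\log\mu>0$.

*Proof.* (i) By Lemma 2.1, $\max_{S_t}z$ and $\min_{S_t}z$ are eventually monotone. By (E1) their difference is bounded. If their limits were infinite or equal, $v/u$ would have a limit.

(ii) Fix a large $t_0$ and consider the open set $\{t>t_0,\ z<m+(M-m)/4\}$. It meets every distant sphere. By Lemma 2.1, each of its components is unbounded or reaches $S_{t_0}$. Hence either one component is unbounded, or there are components joining $S_{t_0}$ to arbitrarily distant spheres. In both cases every distant shell is crossed by a path in this set. Since $z$ is Lipschitz, (ii) follows.

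(iii) Put $\bar\mu(t)=\mu(t,\theta_0)$ for a fixed $\theta_0$. By (i), (E1), (2.2) and Poincaré's inequality, the integral of $\mu\mathsf e$ over a distant shell $\{a<t<a+1\}$ is at least $c\bar\mu(a)$. Apply (2.3) with $k<\inf z$ and $\eta=\eta(t)$ to obtain
$$\int_a^b\bar\mu\,dt\le C\big(\bar\mu(a)+\bar\mu(b)\big)\qquad\text{for large }a\text{ and }b\ge a+1.$$
If $\int^\infty\bar\mu=\infty$, then $I(b)=\int_a^b\bar\mu$ satisfies $I\le2CI'$ for large $b$, so it grows exponentially. Otherwise $I(a)=\int_a^\infty\bar\mu$ satisfies $I\le-CI'$, so it decays exponentially. Since $\log\mu$ is Lipschitz, neither is compatible with $\log\mu=o(t)$.

For solutions as in (L) or (P), Remark 3 lets us omit the term $\bar\mu(a)$. Then only the first alternative is possible. □

## 3. Ratio limits and uniqueness

### 3.1. Construction of cut-off functions

Let $Q=\{a<t<a+L\}$ with $L\ge3$. Its *collars* are $\{a<t<a+1\}$ and $\{a+L-1<t<a+L\}$.

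**Lemma 3.1.** Let $\tilde w,\psi:Q\to[0,1]$ be Lipschitz. Assume that $\tilde w=0$ on one collar and $\tilde w=1$ on the other. Assume that $\psi=0$ on the $\rho$-neighborhood of a path crossing $Q$. Put $\mathsf m=|\{0<\psi<1\}|$. Then
$$|\{\psi=1\}|\le C\,\mathsf m^{1/N}\int_Q|\nabla\psi|^2. \tag{3.1}$$
Moreover, there is a Lipschitz function $\eta:Q\to[0,1]$, equal to $\tilde w$ near $\partial Q$, such that
$$\int_{\{\psi=1\}}|\nabla\eta|^2\le C\,\mathsf m^{1/N}\int_Q|\nabla\tilde w|^2|\nabla\psi|^2. \tag{3.2}$$
The constant $C$ depends only on $N$, $L$ and $\rho$.

*Proof.* Put $q_0=2N/(N+1)$. By Hölder's inequality, $\|g\|_{q_0}^2\le\mathsf m^{1/N}\|g\|_2^2$ whenever $g$ vanishes a.e. outside $\{0<\psi<1\}$. Since $\psi$ vanishes on a ball of fixed radius, the Sobolev–Poincaré inequality gives $\|\psi\|_2\le C\|\nabla\psi\|_{q_0}$. This proves (3.1).

Identify $Q$ with the annulus $\{1<|x|<e^L\}$; the two metrics are comparable. The form $\omega=\psi\,d\tilde w$ vanishes on the collars, and we extend it by zero to $\mathbb R^N$. It is bounded, and $d\omega=d\psi\wedge d\tilde w$.

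Let $\Gamma$ be the fundamental solution of the Laplacian. Then $\omega=df+\omega'$, where
$$f=\sum_j\partial_j\Gamma*\omega_j,\qquad \omega'_i=\sum_j\partial_j\Gamma*(\partial_j\omega_i-\partial_i\omega_j).$$
The form $\omega'$ is bounded, so $f$ is Lipschitz. Since $|\nabla\Gamma|\le C|x|^{1-N}$, Young's convolution inequality gives
$$\|\omega'\|_{L^2(Q)}^2\le C\|d\psi\wedge d\tilde w\|_{q_0}^2\le C\,\mathsf m^{1/N}\int_Q|\nabla\tilde w|^2|\nabla\psi|^2. \tag{3.3}$$

On the collars and on the neighborhood of the path we have $\omega=0$, hence $df=-\omega'$. The collars are joined, inside this neighborhood, by a chain of a bounded number of overlapping balls of fixed radius. Applying Poincaré's inequality on the collars and along the chain, we find one constant $f_0$ such that
$$\|f-f_0\|_{L^2(\text{collars})}\le C\|\omega'\|_{L^2(Q)}. \tag{3.4}$$

Let $\chi$ be a fixed cut-off that equals $1$ between the collars and $0$ near $\partial Q$. Define
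$$\eta=\tilde w-\chi\,(f-f_0).$$
On $\{\psi=1\}$ we have $d\tilde w=\chi\omega$, and therefore
$$d\eta=\chi\omega'-(f-f_0)\,d\chi.$$
Now (3.2) follows from (3.3) and (3.4). Truncating $\eta$ to $[0,1]$ preserves the estimate. □

### 3.2. Proof of Theorem 1.3

It suffices to prove that $w=o(t)$. Indeed, then $\log\mu=\nu t+o(t)$, and Lemma 2.2(iii) gives $\nu\neq0$. Suppose, on the contrary, that
$$\limsup_{t\to\infty}\frac{|w(t,\theta_0)|}{t}>2\varepsilon>0 .$$
Let $M,m,\rho$ be as in Lemma 2.2, and let $\Lambda$ be a Lipschitz constant of $w$ for large $t$.

*Step 1: Good shells.* Fix $L\ge3$ with $\varepsilon L\ge10\Lambda+1$. Call a shell $\{iL<t<(i+1)L\}$, $i\in\mathbb N$, *good* if the values of $w(\cdot,\theta_0)$ at its two ends differ by at least $\varepsilon L$.

The oscillation of $w$ on a collar is at most $5\Lambda$. Hence on a good shell, truncating $\pm w+\text{const}$ gives a function $\tilde w$ as in Lemma 3.1, with $|\nabla\tilde w|\le|\nabla w|$. We may prescribe the collar on which it vanishes.

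The increment of $w(\cdot,\theta_0)$ across any of these shells is at most $\Lambda L$. So the good shells have upper density at least $\varepsilon/\Lambda$. Consequently, for every $J\in\mathbb N$, there are arbitrarily distant good shells
$$Q_{-J},\dots,Q_0,\dots,Q_J,$$
ordered by $t$, whose union lies in a shell of length at most $CJ$. Here and below, constants do not depend on $J$ or on the position of the shells. Let $D_i$ be the smallest shell containing $Q_{-i}$ and $Q_i$.

Take $J$ so large that $2^{-J}<(M-m)/2$. Take the shells so distant that Lemma 2.2(ii) applies and
$$\Big|\max_{S_t}z-M\Big|\le2^{-3J}\quad\text{throughout }D_J. \tag{3.5}$$
For $J\le l\le3J$, set
$$k_l=M-2^{-l},\qquad E_l(D)=4^l\int_{D\cap\{z>k_l\}}\mu\,\mathsf e,$$
$$\mathsf m_{l,i}=\big|(Q_{-i}\cup Q_i)\cap\{k_l<z<k_{l+1}\}\big|.$$

*Step 2: We claim that*
$$E_{l+1}(D_{i-1})\le C\,\mathsf m_{l,i}^{1/N}E_l(D_i)\qquad(J\le l<3J,\ 1\le i\le J). \tag{3.6}$$
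Put $\psi=\min\{1,2^{l+1}(z-k_l)_+\}$. It satisfies the hypotheses of Lemma 3.1 on $Q_{\pm i}$, and it equals $1$ on $\{z>k_{l+1}\}$. By (3.5), $(z-k_{l+1})_+\le2^{-l}$.

We apply Lemma 2.1 at level $k_{l+1}$. The cut-off $\eta$ equals $1$ between $Q_{-i}$ and $Q_i$ and vanishes outside $D_i$. On each of $Q_{\pm i}$, the weight $\mu$ is comparable to a constant $\mu_\pm$.

**Case 1:** $2\le p\le4$. On $Q_{\pm i}$ take $\eta$ from Lemma 3.1. By (2.4), (E1) and (3.2),
$$E_{l+1}(D_{i-1})\le C\sum_\pm\mu_\pm\int_{Q_{\pm i}\cap\{\psi=1\}}|\nabla\eta|^2\le C\,\mathsf m_{l,i}^{1/N}\sum_\pm\mu_\pm\int_{Q_{\pm i}}|\nabla w|^2|\nabla\psi|^2 .$$
Since $p\le4$ and $\nabla w$ is bounded,
$$|\nabla w|^2|\nabla z|^2\le C|\nabla w|^{p-2}|\nabla z|^2\le C\mathsf e.$$
This gives (3.6). It is the only place where the hypothesis $p\le4$ is used.

**Case 2:** $1<p<2$. On $Q_{\pm i}$ take $\eta=\tilde w$. Then
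$$G\big(|\nabla w|,2^{-l}|\nabla\eta|\big)\le4^{-l}|\nabla w|^p\le C4^{-l}.$$
By (2.3) and (3.1),
$$E_{l+1}(D_{i-1})\le C\sum_\pm\mu_\pm|Q_{\pm i}\cap\{\psi=1\}|\le C\,\mathsf m_{l,i}^{1/N}\sum_\pm\mu_\pm\int_{Q_{\pm i}}|\nabla\psi|^2 .$$
Since $|\nabla z|^2\le C\mathsf e$ by (2.2), we again obtain (3.6).

*Step 3: Iteration.* For $2J\le j<3J$, iterating (3.6) gives
$$E_j(D_0)\le C^J\Big(\prod_{i=1}^J\mathsf m_{j-i,i}\Big)^{1/N}E_{j-J}(D_J).$$
For fixed $i$, the sets measured by $\mathsf m_{l,i}$ are disjoint as $l$ varies. Hence
$$\sum_{j=2J}^{3J-1}\sum_{i=1}^J\mathsf m_{j-i,i}\le CJ.$$
Choose $j$ for which the inner sum is at most $C$. By the arithmetic–geometric mean inequality, the product above is at most $(C/J)^J$.

Put $\mu_0=\sup_{D_0}\mu$. Since $\log\mu$ is Lipschitz, $\mathsf e$ is bounded, and $D_J$ has length at most $CJ$, we have $E_{j-J}(D_J)\le C^J\mu_0$. Therefore
$$E_j(D_0)\le C^JJ^{-J/N}\mu_0. \tag{3.7}$$

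On the other hand, by (3.5) the function $(z-k_j)_+$ is at least $2^{-j-1}$ at some point of the middle sphere of $D_0$. It is therefore at least $2^{-j-2}$ on a ball of radius $c2^{-j}$. It also vanishes on a ball of fixed radius in $D_0$. Poincaré's inequality gives
$$\int_{D_0\cap\{z>k_j\}}|\nabla z|\ge c\,2^{-j(N+1)}.$$
By (2.2) and Hölder's inequality, $E_j(D_0)\ge c^J\mu_0$. For large $J$ this contradicts (3.7). □

### 3.3. Consequences

**Proof of the sufficiency part of Theorem 1.2.** The case $p=2$ is in [18]. For $p=N\le4$, property (R$_\zeta$) is contained in Theorem 1.3.

Let $p\le4$, and let $u,v$ be nonproportional solutions as in (L) or (P). By Remark 3, $\max_{S_t}z$ is nondecreasing and $\min_{S_t}z$ is nonincreasing, and they differ for large $t$. Hence $v/u$ has no limit. Theorem 1.3 gives $\log\mu=\nu t+o(t)$, and Lemma 2.2(iii) gives $\nu>0$. This means $p<N$ in case (L), and $p>N$ in case (P). □

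**Proof of Corollary 1.4.** By Theorem 1.3 and the preceding proof, it suffices to show that no positive solution satisfies $w=o(t)$. Suppose one does, and suppose first that $U\ge c>0$ for $t\ge a$. Define $\phi$ by $\phi(0)=0$ and
$$|\phi'|^{p-2}\phi'=\varepsilon^{p-1}\max\{-1,\min\{t,1\}\}.$$
For small $\varepsilon$, the function $e^{\phi(t-b)}$ is a supersolution of (2.1) in $\{t>a\}$ for every $b$.

We use the weak comparison principle [9]: if the equation has a positive solution in a neighborhood of a smooth bounded domain, positive sub and supersolutions that are ordered on its boundary are ordered inside. Applied in long shells, it gives
$$w\le\phi(t-b)-\phi(a-b)+\max_{S_a}w .$$
At $t=b$ this reads $w\le C-\varepsilon b$, a contradiction. If $U\le-c$, use the subsolution $e^{-\phi(t-b)}$ in the same way. □

## 4. Nonuniqueness

Throughout this section we assume one of the following:

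(C1) $p\ne2$, $\nu>0$ and $\gamma=0$;

(C2) $p>4$, $\gamma>0$ and $p\gamma+\nu>0$.

In both cases $\kappa:=p\gamma+\nu>0$.

### 4.1. Layers

Let $\vartheta\in[0,\pi]$ be the polar angle on $S^{N-1}$, and put $y=\vartheta-\pi/4$. On $\{|y|\le1/2\}$, functions of $(t,y)$ have the Euclidean gradient and the volume element is comparable to $dt\,dy$.

We use coordinates $(X,Y)$ given by $(t,y)=F_0(X,Y)$. In case (C1), $F_0$ is the identity. In case (C2), $F_0$ is a Hölder continuous homeomorphism constructed below, smooth and of bounded distortion off $\{Y=0\}$. In both cases $|F_0-\mathrm{id}|\le1$, and $F_0=\mathrm{id}$ for $|Y|\ge1/4$.

Given $K\ge1$, put $s=K(X-1/Y)$ for $Y>0$. For an integer $n\ge0$, write
$$r=X-\frac nK,\qquad \tau=s-n,\qquad h=\frac1{Kr^2}.$$
Given $R\ge50$, the $n$-th *layer* is
$$L_n=\{0\le\tau\le1,\ r\ge R\}.$$
On it $Y=(r-\tau/K)^{-1}$, so $L_n$ is a long strip of width comparable to $h$.

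**Proposition 4.1.** There are constants $A,C_0$ with the following property. For every $K\ge1$ there are $R$ and $w\in C^1(\mathcal M)$ such that:

(i) $w$ depends only on $(t,y)$, is symmetric about the equator, and is constant for $t\le0$. Moreover $|w-\gamma t|\le C_0$ for $t\ge0$, and $u=e^w$ solves (2.1) with a bounded continuous $U$.

(ii) For each $n\ge0$ there is a locally Lipschitz $\eta_n:L_n\to[0,1]$, equal to $1$ on $\{\tau=0\}$ and to $0$ on $\{\tau=1\}$, such that
$$\int_{L_n\cap\{r\ge R+1\}}\mu\,G\big(|\nabla w|,|z||\nabla\eta_n|\big)\le C_0\int_{L_n}\mu\,G(|\nabla w|,|\nabla z|). \tag{4.1}$$
This holds for every Lipschitz $z=z(t,y)$ that vanishes for large $t$ and satisfies $|z|\le r^{-A}$ on $L_n$.

It is essential that $C_0$ does not depend on $K$.

We define $w$ on the northern hemisphere and reflect it. With $\mathcal J=|\nabla w|^{p-2}\nabla w$, the potential is
$$U=\operatorname{div}\mathcal J+\nu\mathcal J\cdot\partial_t+(p-1)|\nabla w|^p.$$
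For (i) it therefore suffices that $\mathcal J$ be $C^1$, bounded, and have bounded derivatives. We shall use the following elementary fact: a continuous function is $C^1$ if it vanishes on a closed set, is $C^1$ elsewhere, and has derivative tending to zero at that set.

We also need Hardy's inequality. If $g(r)=e^{\kappa r}r^{-j}$, $R\ge2|j|/\kappa$, $b>1$, and $f$ is Lipschitz and vanishes for large $r$, then
$$\int_R^\infty g|f|^b\,dr\le(2b/\kappa)^b\int_R^\infty g|f'|^b\,dr. \tag{4.2}$$
It follows from $g'\ge\kappa g/2$, integration by parts and Hölder's inequality.

### 4.2. Proof of Proposition 4.1 in case (C1)

*Step 1: Construction of $w$.* Put
$$W=Y(1-4Y)\sin2\pi s\quad\text{if }0<Y<\tfrac14\text{ and }s>0,$$
and $W=0$ elsewhere. Let $w=\Theta(W)$, where $\Theta$ is nondecreasing and $(\Theta')^{p-1}\in C^1$. We require that $\Theta(W)=W_+^\ell$ for $W\le1/40$ and that $\Theta$ be constant for $W\ge1/20$.

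In the variables $(Y,s)$, the only positive critical value of $W$ is $1/16$, and $|\partial_YW|+|\partial_sW|\ge cW$ on $\{0<W\le1/20\}$. Since $W\le Y$, changing variables gives on this set
$$cW^3\le|\nabla W|\le CW^{-2},\qquad|D^2W|\le CW^{-4}.$$
Choose $\ell$ large, depending only on $p$. Then $\nabla w$, $\mathcal J$ and $D\mathcal J$ are bounded and tend to zero as $W\to0$. This proves (i).

*Step 2: Proof of (4.1).* In this step the constants are independent of $K$. Put $\sigma_0=Kr^{2-\ell}$. On $L_n$ we have $w=W_+^\ell$, and direct differentiation gives
$$|\nabla w|\le C\sigma_0\ \text{ for all }\tau,\qquad|\nabla w|\asymp\sigma_0\ \text{ for }\tau\in[\tfrac1{12},\tfrac16],\qquad\nabla w=0\ \text{ for }\tau\in[\tfrac12,1].$$
In the coordinates $(r,\tau)$,
$$dt\,dy\asymp h\,dr\,d\tau,\qquad|\partial_rz|+h^{-1}|\partial_\tau z|\le C|\nabla z|,\qquad\mu\asymp e^{\kappa n/K}e^{\kappa r}.$$

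Define a wall $I_1$, a channel $I_2$, and functions $G_1,G_2$ as follows:

| | $I_1$ | $G_1(\xi)$ | $I_2$ | $G_2(\xi)$ |
|---|---|---|---|---|
| $p>2$ | $[\frac12,1]$ | $\xi^p$ | $[\frac1{12},\frac16]$ | $\sigma_0^{p-2}\xi^2$ |
| $p<2$ | $[\frac1{12},\frac16]$ | $G(\sigma_0,\xi)$ | $[\frac12,1]$ | $\xi^p$ |

In both cases $G(|\nabla w|,\cdot)$ is at least $cG_1$ on the whole layer, at most $CG_1$ on $I_1$, and at least $cG_2$ on $I_2$. For $A$ large and $R\ge K^2$, the bound $|z|\le r^{-A}$ implies
$$G_1(|z|/h)\le G_2(|z|).$$
Indeed, it is enough that $|z|^{p-2}\le h^p\sigma_0^{p-2}$ when $p>2$, and that $|z|^{2-p}\le h^2\sigma_0^{2-p}$ when $p<2$.

Let $\eta_n$ be the function of $\tau$ that decreases linearly from $1$ to $0$ across $I_1$. Then $|\nabla\eta_n|\le C/h$. By the convexity and doubling of $G_1$, for each $r$,
$$\int_{I_1}G_1\Big(\frac{|z|}h\Big)d\tau\le C\int_0^1G_1\Big(\frac{|\partial_\tau z|}h\Big)d\tau+C\int_{I_2}G_2(|z|)\,d\tau .$$
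Multiply by $e^{\kappa n/K}e^{\kappa r}h$ and integrate in $r$. For $R$ large, (4.2) allows us to replace $G_2(|z|)$ by $G_2(|\partial_rz|)$ in the last term. Both terms are then bounded by the right-hand side of (4.1). □

### 4.3. Proof of Proposition 4.1 in case (C2)

We need a quasiconformal map that turns a line into a snowflake. Maps of this kind go back to Tukia [23]; see also [15, 20]. We include the version that we use.

**Lemma 4.2.** Let $0<\beta<1/2$. There is a homeomorphism $F$ of $\mathbb R^2$, equal to the identity for $|Z_2|\ge1$ and a smooth diffeomorphism off $\{Z_2=0\}$, such that
$$|DF|\le C|Z_2|^{-\beta},\qquad|(DF)^{-1}|\le C|Z_2|^\beta,\qquad|D^2F|\le C|Z_2|^{-\beta-1}\qquad(0<|Z_2|\le2). \tag{4.3}$$
Moreover, $F$ is Hölder continuous, $F-\mathrm{id}$ is bounded, $F^{-1}$ is Lipschitz, and $F(\{Z_2=0\})$ has zero area.

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Let $f$ be the natural parametrization of the von Koch curve from $0$ to $1$ built from four similarities of ratio $4^{\beta-1}\in(\frac14,\frac12)$. It satisfies $|f(a)-f(b)|\asymp|a-b|^{1-\beta}$ (see [1, §4]). The curve has zero area and lies in a triangle with base $[0,1]$ and base angles less than $\pi/4$. Extending by $f(a+1)=f(a)+1$, we get
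$$|f(a)-f(b)|\asymp\max\{|a-b|,|a-b|^{1-\beta}\}\qquad(a,b\in\mathbb R). \tag{4.4}$$

Thus $f$ is quasisymmetric and $f(\mathbb R)$ satisfies Ahlfors' three-point condition. Let $\varphi$ map the upper half-plane conformally onto the domain above $f(\mathbb R)$, fixing $\infty$. Then $\varphi$ extends quasiconformally to $\mathbb C$ [2], and $g=\varphi^{-1}\circ f$ is an increasing quasisymmetric homeomorphism of $\mathbb R$.

Let $E(g)$ be the Douady–Earle extension [7]. It is a homeomorphism of the closed half-plane and a smooth diffeomorphism of the open one. The operator $E$ commutes with the Möbius automorphisms of the half-plane, and is continuous from uniform convergence (in the spherical metric) to $C^\infty_{\rm loc}$. Put $F^+=\varphi\circ E(g)$. This map does not depend on the choice of $\varphi$, so it commutes with the unit translation.

For $a\in\mathbb R$ and $b>0$, the map
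$$Z\mapsto\frac{F^+(a+bZ)-f(a)}{f(a+b)-f(a)}$$
has the form $\tilde\varphi\circ E(\tilde g)$. Here $\tilde\varphi$ and $\tilde g$ fix $0,1,\infty$ and have uniform quasiconformality and quasisymmetry bounds, so they range over compact families. Hence the differential of this map at $Z=i$, the inverse of that differential, and the second derivatives at $Z=i$ are uniformly bounded. Together with (4.4), this gives (4.3) for $F^+$ at bounded heights.

As $b\to\infty$, the rescaled boundary values tend to the identity. Every limit of $\tilde\varphi$ then preserves the half-plane, so it is the identity, and so is every limit of $\tilde g$. Hence $DF^+\to I$ and $F^+-\mathrm{id}=o(Z_2)$, uniformly as $Z_2\to\infty$.

The same construction in the lower half-plane completes $F^+$ to a homeomorphism $\tilde F$ of $\mathbb C$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For large $b$, the map
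$$\mathrm{id}+\chi(Z_2/b)(\tilde F-\mathrm{id})$$
is a proper local homeomorphism, hence a homeomorphism. Conjugating it by a dilation gives $F$.

Hölder continuity and the boundedness of $F-\mathrm{id}$ follow by integrating (4.3). The inverse is Lipschitz on the curve by (4.4), and has bounded derivative off the curve. It is therefore Lipschitz. □

Since $p>4$, we can fix $\beta\in(2/p,1/2)$. Then
$$\beta p>2,\qquad\alpha:=\beta(p-2)>1 .$$
Let $F_0=\varepsilon_0F(\cdot/\varepsilon_0)$, with $\varepsilon_0\le1/4$ so small that $|F_0-\mathrm{id}|\le1$.

*Step 1: Coordinates in a layer.* On $\{0\le\tau\le1,\ r\ge2\}$, put
$$\Psi(X,Y)=(Kr^3,\,4\tau-2).$$
The matrix $hD\Psi$ and its inverse are bounded independently of $K$, and $|D^2\Psi^{-1}|\le Ch$. For $r\ge R_0$, define
$$Z=F^{-1}(\Psi(X,Y)),\qquad r_*=(Z_1/K)^{1/3}.$$
Here $R_0\ge50$ is chosen, independently of $K$, so that $|r_*-r|\le1/2$. Note that $r_*=r$ unless $\frac14<\tau<\frac34$.

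The map $\Pi=F_0\circ\Psi^{-1}\circ F$ sends $Z$ to $(t,y)$. Put
$$\lambda=hr^\beta|Z_2|^{-\beta},\qquad\sigma=h/\lambda=(|Z_2|/r)^\beta.$$
Since $Y\asymp1/r$, the chain rule and (4.3) give
$$|D\Pi|\le C\lambda,\qquad|(D\Pi)^{-1}|\le C/\lambda,\qquad|D^2\Pi|\le C\lambda/|Z_2|, \tag{4.5}$$
with $C$ independent of $K$. Also $|\nabla_Zr_*|\asymp h$ and $|D_Z^2r_*|\le Ch$. Therefore, in the variables $(t,y)$,
$$|\nabla r_*|\asymp\sigma,\qquad|\nabla r_*|^{p-2}|D^2r_*|\le\frac{C\sigma^p}{h|Z_2|}=CKr^{2-\beta p}|Z_2|^{\beta p-1}. \tag{4.6}$$
In the same way, for $0<|Y|\le1$,
$$|\nabla X|\le C|Y|^\beta,\qquad|\nabla X|^{p-2}|D^2X|\le C|Y|^{\beta p-1}. \tag{4.7}$$

*Step 2: Construction of $w$.* Let $\Theta$ be smooth and nondecreasing, with $\Theta(r)=r$ for $|r-R_0|\ge2$ and $\Theta$ constant for $|r-R_0|\le1$. Let $\chi\in C_c^\infty(0,1)$ take values in $[0,1]$ and equal $1$ on $[\frac15,\frac45]$. Set $r_*=r$ for $r<R_0$. For each $n\ge0$, define
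$$W=\frac nK+\chi(\tau)\Theta(r_*)+\big(1-\chi(\tau)\big)r\qquad\text{on }\{0\le\tau\le1,\ r\ge2\},$$
and put $W=X$ elsewhere.

The pieces fit together. Indeed, $\Theta(r_*)$ is constant near $r=R_0$, and $W=X$ near $\tau=0$, near $\tau=1$, and for $r\le R_0-2$. For $r\ge R_0+3$ we have $W=n/K+r_*$.

Finally, put $w=\gamma\,\Theta_1(W)$. Here $\Theta_1$ is smooth and nondecreasing, constant on $(-\infty,2]$, and the identity on $[3,\infty)$.

Since $F^{-1}$ is Lipschitz, $w$ is locally Lipschitz. It is smooth off a locally finite family of curves of zero area, contained in $\{Y=0\}$ and in the sets $\{Z_2=0\}$. By (4.6), (4.7) and $\beta p>2$, the quantities $\nabla w$ and $D\mathcal J$ are bounded and tend to zero at these curves. Hence $w$ and $\mathcal J$ are $C^1$. The remaining assertions of (i) are immediate.

*Step 3: Proof of (4.1).* In this step the constants are independent of $K$. Take $R\ge\max\{R_0+3,K^2\}$ large, and put
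$$j=\frac5{\alpha-1},\qquad A=j+3,\qquad\epsilon=r_*^{-j},\qquad\eta_n=\min\{1,(2-Z_2/\epsilon)_+\}.$$
We integrate over $\mathcal D=\{r_*\ge R+\frac12,\ 0<Z_2\le2\}$. This set lies in $L_n$ and contains the support of $\nabla\eta_n$ in $\{r\ge R+1\}$.

On $\mathcal D$ we have $|\nabla w|\asymp\sigma$ and $\mu\asymp\mu_*:=e^{\kappa n/K}e^{\kappa r_*}$. By (4.5), the right-hand side of (4.1) controls
$$\mathcal I=\int_{\mathcal D}\mu_*r_*^{-\alpha}Z_2^\alpha|\nabla_Zz|^2\,dZ .$$
The gradient of $\eta_n$ is supported in $\{\epsilon\le Z_2\le2\epsilon\}$. There
$$|z||\nabla\eta_n|\le\frac{Cr^{-A}}{\epsilon\lambda}=\frac{C\sigma r^{-A}}{\epsilon h}\le C\sigma .$$
Hence $G(|\nabla w|,|z||\nabla\eta_n|)\le C\sigma^{p-2}z^2|\nabla\eta_n|^2$. The left-hand side of (4.1) is thus at most
$$C\int\mu_*r_*^{-\alpha}\,\epsilon^{\alpha-2}\int_\epsilon^{2\epsilon}z^2\,dZ_2\,dZ_1 .$$
Because $\alpha>1$, we have $\int_\epsilon^2Z_2^{-\alpha}dZ_2\le C\epsilon^{1-\alpha}$. The Cauchy–Schwarz inequality then yields
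$$\epsilon^{\alpha-2}\int_\epsilon^{2\epsilon}z^2\,dZ_2\le C\int_0^2Z_2^\alpha|\partial_2z|^2\,dZ_2+C\epsilon^{\alpha-1}\int_1^2z^2\,dZ_2 .$$
The first term contributes at most $C\mathcal I$.

In the second term $r_*=r$, $\epsilon^{\alpha-1}=r^{-5}\le h^2$ and $dZ_1=3h^{-1}dr$. So (4.2) gives, for each $Z_2\in[1,2]$,
$$\int\mu_*r^{-\alpha}h^2z^2\,dZ_1\le C\int\mu_*r^{-\alpha}|\partial_1z|^2\,dZ_1 .$$
This term also contributes at most $C\mathcal I$. □

### 4.4. The trapping estimate

**Proposition 4.3.** For a suitable $K$, the solution $u=e^w$ of Proposition 4.1 has the following property. There are $\delta_0,c,C>0$, independent of $T\ge3$, such that
$$|z|\le Ce^{-ct}\quad\text{on }\{y=-\tfrac14,\ 0\le t\le T\}$$
whenever $ue^z\in C^1(\{0\le t\le T\})$ solves (2.1), $|z|\le\delta_0$, and $z=0$ on $S_T\cap\{y\le\frac12\}$.

*Proof.* Let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $y\le1/4$ and to $1$ for $y\ge1/2$. For $|\delta|\le1$, let $ue^{z_\delta}$ solve (2.1) in $\{0<t<T\}$, with $z_\delta=\delta$ on $S_0$ and $z_\delta=\delta\chi$ on $S_T$.

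By Lemma 2.1, $z_\delta$ is unique, so it depends only on $(t,y)$. The same lemma gives $|z_\delta-z_{\delta'}|\le|\delta-\delta'|$, and $z_0=0$. By (E1), $\nabla z_\delta$ is bounded uniformly in $\delta$ and $T$. Any $z$ as in the statement lies between $z_{-\delta_0}$ and $z_{\delta_0}$, so it suffices to estimate $z=z_\delta$. We extend it by zero to $\{t>T,\ y\le1/4\}$.

In Steps 1 and 2 we assume that
$$|z|\le r^{-A}\ \text{ on }L_n\quad\text{for every }n\ge0. \tag{4.8}$$

*Step 1: Energy estimate.* With $r=X-n/K$, set
$$\Omega_n=\{r\le R\}\cup\{rY\le1\},\qquad\mathcal E_n=\int_{\Omega_n\cap\{1<t<T\}}\mu\,\mathsf e .$$
Then $\Omega_n\subset\Omega_{n+1}$, and $L_n\subset\Omega_{n+1}\setminus\Omega_n$ up to a null set. We claim that
$$\mathcal E_n\le Ce^{\kappa n/K}\qquad(n\ge0). \tag{4.9}$$
Put $t_n=n/K+R+2$. If $t_n+1>T$, then (4.9) follows from $\mu\mathsf e\le Ce^{\kappa t}$.

Suppose $t_n+1\le T$. On $\{r>R\}$, extend $\eta_n$ by $1$ in $\Omega_n$ and by $0$ outside $\Omega_n\cup L_n$. Define
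$$\eta=\min\{t,1\}\ \text{ for }t\le t_n,\qquad\eta=\max\{\eta_n,\ t_n+1-t\}\ \text{ for }t\ge t_n.$$
Then $\eta=1$ on $\Omega_n\cap\{t>1\}$, and $\eta z=0$ on $S_0\cup S_T$. Apply (2.3) with $k=0$ and both signs, followed by (4.1). We obtain
$$\mathcal E_n\le C_1(\mathcal E_{n+1}-\mathcal E_n)+Ce^{\kappa n/K},$$
where $C_1$ depends only on $p$ and $C_0$. Thus
$$\mathcal E_n\le\varrho\,\mathcal E_{n+1}+Ce^{\kappa n/K},\qquad\varrho=\frac{C_1}{1+C_1}<1 .$$
Since $\varrho$ is independent of $K$, we can fix $K$ so large that $\varrho e^{\kappa/K}<1$. Downward induction on $n$ now proves (4.9).

*Step 2: Pointwise estimate.* Let $P=(X_P,Y_P)\in\Omega_n$, with $X_P\ge4$ and $|Y_P|\le1/4$. The set $\Omega_n$ contains $\{Y\le0\}$ and is stable under decreasing $X$ or $Y$. It therefore contains the rectangles
$$\mathcal R_0=[X_P-1,X_P]\times[-\tfrac12,Y_P],\qquad\mathcal R_i=[X_P+i-2,X_P+i]\times[-\tfrac12,-\tfrac14]\quad(i\ge1).$$
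Put $\hat z=z\circ F_0$. It is uniformly Hölder continuous. By (2.2), (4.9) and the bounded distortion of $F_0$,
$$\|\nabla\hat z\|_{L^2(\mathcal R_i)}\le Ce^{-\kappa(X_P-n/K+i)/q}.$$
Since $\hat z=0$ on $\mathcal R_i$ for large $i$, Poincaré's inequality along this chain gives
$$\|\hat z\|_{L^2(\mathcal R_0)}\le Ce^{-\kappa(X_P-n/K)/q}.$$
Interpolating with the Hölder bound, we get
$$|\hat z(P)|\le Ce^{-c(X_P-n/K)}. \tag{4.10}$$
In particular, $|z|\le Ce^{-cr}$ on $L_n\subset\Omega_{n+1}$.

*Step 3: Removal of the assumption.* Choose $\delta_0\le1$ so that
$$\min\{\delta_0,Ce^{-cr}\}\le\tfrac12r^{-A}\qquad\text{for all }r\ge1.$$
For $|\delta|\le\delta_0$, Step 2 shows that (4.8) implies the same bound with the factor $1/2$. On $\{t\le T\}$ we have $r\le T+1$. Hence the set of $\delta\in[-\delta_0,\delta_0]$ satisfying (4.8) is both open and closed. It contains $0$, so it is the whole interval. The proposition follows from (4.10) with $n=0$. □

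### 4.5. Proof of Theorem 1.5 and Theorem 1.2

**Proof of Theorem 1.5.** In each case of the theorem, either (C1) holds or (C2) holds for a large $\gamma$. Let $u$ be as in Proposition 4.3. It is constant for $t\le0$.

If $\zeta=\infty$, then $u$ is a positive entire solution of (1.1), with $V=|x|^{-p}U$ continuous and Fuchsian.

If $\zeta=0$, then $p>2$. We replace $u$ on $\{-2\le t\le0\}$ by a smooth function of $t$ that is positive for $t>-2$ and unchanged near $t=0$. We choose it to be a multiple of $\int_{-2}^te^{-\nu b/(p-1)}db$ near $t=-2$. The corresponding $U$ vanishes near $t=-2$ and remains bounded and continuous. After a dilation, $S_{-2}$ is $\partial B_1$.

Let $\chi_*(y)\in[0,1]$ be smooth, equal to $0$ for $y\le1/2$ and to $1$ on the southern hemisphere. By (E2), there is a solution $v_T$ in $\{t<T\}$ with
$$u\le v_T\le e^{\delta_0}u,\qquad v_T=ue^{\delta_0\chi_*}\ \text{ on }S_T.$$
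Proposition 4.3 applies to $v_T$. It also applies to the reflection of $e^{-\delta_0}v_T$ in the equator.

Along a sequence $T\to\infty$, the functions $v_T$ converge locally in $C^1$ to a solution $v=ue^z$. In case (P), the convergence holds up to $\partial B_1$ by [14]. We have $0\le z\le\delta_0$, and as $t\to\infty$,
$$z\to0\ \text{ on }\{y=-\tfrac14\},\qquad z\to\delta_0\ \text{ on the reflected set}. \tag{4.11}$$
So $v/u$ has no limit at $\zeta$, and $u,v$ are not proportional. In case (C2), both are comparable to $e^{\gamma t}$ for $t\ge0$. □

**Proof of the necessity part of Theorem 1.2.** Statements (1) and (2) follow from Theorem 1.5. For (3), suppose that $p\ne2$ and that we are not in the case $p=N\le4$. Then Theorem 1.5 applies for at least one value of $\zeta$. Let $u,v$ be the solutions just constructed, and put
$$u_n=\frac{u(\cdot+n,\cdot)}{u(n,\theta_0)},\qquad v_n=\frac{v(\cdot+n,\cdot)}{u(n,\theta_0)}.$$
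By (E1), along a subsequence these converge in $C^1_{\rm loc}(\mathcal M)$ to positive functions $u_\infty,v_\infty$. We may also assume that $U(\cdot+n,\cdot)$ converges weakly-$*$ to a bounded function.

Thus $u_\infty$ and $v_\infty$ solve one equation (1.1) in $\mathbb R^N\setminus\{0\}$, with a potential that is Fuchsian at both $0$ and $\infty$. By (4.11), for every $t\in\mathbb R$ their quotient equals $1$ on $\{y=-\frac14\}$ and $e^{\delta_0}$ on the reflected set. It has no limit at either end, so (R$_0$) and (R$_\infty$) both fail. Since $v_\infty\ge u_\infty$, this also proves Remark 1. □

## References

[1] P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, *Bull. Soc. Math. France* 111 (1983), 429–448.

[2] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., Amer. Math. Soc., 2006.

[3] P. Bella and M. Schäffner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, *Comm. Pure Appl. Math.* 74 (2021), 453–477.

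[4] H. Berestycki and L. Rossi, Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains, *Comm. Pure Appl. Math.* 68 (2015), 1014–1065.

[5] L. Damascelli and B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, *Calc. Var. PDE* 25 (2006), 139–159.

[6] J. I. Díaz and J. E. Saá, Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires, *C. R. Acad. Sci. Paris* 305 (1987), 521–524.

[7] A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, *Acta Math.* 157 (1986), 23–48.

[8] M. Fraas and Y. Pinchover, Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential, *Confluentes Math.* 3 (2011), 291–323.

[9] J. García-Melián and J. Sabina de Lis, Maximum and comparison principles for operators involving the $p$-Laplacian, *J. Math. Anal. Appl.* 218 (1998), 49–65.

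[10] R. Kr. Giri and Y. Pinchover, Positive Liouville theorem and asymptotic behaviour for $(p,A)$-Laplacian type elliptic equations with Fuchsian potentials in Morrey space, *Anal. Math. Phys.* 10 (2020).

[11] R. Kr. Giri and Y. Pinchover, Positive solutions of quasilinear elliptic equations with Fuchsian potentials in Wolff class, arXiv:2204.08061.

[12] Y. Hou, Fuchsian-type singularity for the Finsler $p$-Laplacian with potential, arXiv:2606.24700.

[13] P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877.

[14] G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988), 1203–1219.

[15] W. Meyerson, The Grushin plane and quasiconformal Jacobians, arXiv:1112.0078.

[16] P.-T. Nguyen and H.-H. Vo, Existence, uniqueness and qualitative properties of positive solutions of quasilinear elliptic equations, arXiv:1407.6931.

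[17] P.-T. Nguyen and H.-H. Vo, On the generalized principal eigenvalue of quasilinear operators, arXiv:1705.09204.

[18] Y. Pinchover, On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 11 (1994), 313–341.

[19] Y. Pinchover and K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, *Calc. Var. PDE* 28 (2007), 179–201.

[20] M. Romney and V. Vellis, Bi-Lipschitz embedding of the generalized Grushin plane in Euclidean spaces, arXiv:1503.06588.

[21] J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964), 247–302.

[22] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984), 126–150.

[23] P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 6 (1981), 89–94.

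[24] J. L. Vázquez, A strong maximum principle for some quasilinear elliptic equations, *Appl. Math. Optim.* 12 (1984), 191–202.

[25] H. Whitney, A function not constant on a connected set of critical points, *Duke Math. J.* 1 (1935), 514–517.

[26] K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971), 299–308.
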